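\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\pTp}{\operatorname{Tp}^{+}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
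\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}

\title[A direct construction of cores]{A direct construction of the core of a weakly oligomorphic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weakly oligomorphic structures are those with finitely many positive existentially definable relations in each arity. Pech and Pech proved that every countable structure of this kind is homomorphism-equivalent to a finite or $\omega$-categorical substructure, and that in the homomorphism-homogeneous case it has a unique homomorphism-homogeneous core, which is homogeneous and oligomorphic.

We give a short, self-contained proof. The core is obtained inside the given structure, as the union of a single chain of finite sets. The proof needs no topological or logical compactness theorem, no K\H{o}nig's lemma, no \Fraisse{} construction, and no change of signature. It also yields Bodirsky's theorem on model-complete cores.
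\end{abstract}

\maketitle

\section{Introduction}

A permutation group is \emph{oligomorphic} if its action on $n$-tuples has finitely many orbits for each $n$ (see \cite{Cam90}). Weak oligomorphy is the counterpart of this notion for endomorphism monoids. It grew out of the work of Cameron and Ne\v{s}et\v{r}il on homomorphism-homogeneous structures \cite{CamNes06,MasPec11}.

The main theorem of Christian Pech and Maja Pech in \cite{PecPec} says that the two notions coincide up to homomorphism-equivalence: every countable weakly oligomorphic structure is homomorphism-equivalent to one of its substructures that is oligomorphic, and hence finite or $\omega$-categorical \cite[Thm.~7.2]{PecPec}. For homomorphism-homogeneous structures they describe this substructure and characterize it up to isomorphism \cite[Thm.~6.8, Cor.~6.9]{PecPec}. Related earlier results are Saracino's theorem on model companions \cite{Sar73} and Bodirsky's theorem that every $\omega$-categorical structure has a model-complete core \cite{Bod07}.

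The proof in \cite{PecPec} expands the signature, constructs an endomorphism whose image is a core, and shows that the age of this image has the amalgamation property. It then passes to the \Fraisse{} limit, which is compared with the original structure by K\H{o}nig's lemma. Bodirsky, Hils, and Martin \cite{BodHilMar12} approach cores through the model theory of existential-positively closed structures. The shortest proof known to us is due to Barto, Kompatscher, Ol\v{s}\'ak, Pham, and Pinsker \cite[Sec.~5]{BKOPP19}; see also its refinement in \cite{MotPin21}. They prove that a quotient of the endomorphism monoid is compact, deduce that the monoid has a minimal closed left ideal, and then also verify an amalgamation property and pass to a \Fraisse{} limit.

Thus both \cite{PecPec} and \cite{BKOPP19} first find an endomorphism with a smallest possible image, and then replace this image by a more symmetric structure. The aim of this paper is to show that neither step is needed. We build a chain of finite sets by the rule
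\[
F_{n+1}=r_n(F_n\cup\{a_0,\dots,a_n\}),
\]
where $a_0,a_1,\dots$ enumerates the structure, and $r_n$ is an endomorphism that fixes $F_n$ and collapses the larger set as far as possible. The maps $r_n$ need not converge, so there is no call for compactness. Nevertheless, they supply all the steps of a back-and-forth argument in the union of the chain.

Section~\ref{sec:hom} contains a standard lemma that produces homomorphisms from inclusions of types.

In Section~\ref{sec:skeletons} we construct the chain and carry out the back-and-forth argument.

In Section~\ref{sec:cores} we read off the main theorem, first in general and then in its homomorphism-homogeneous form.

In Section~\ref{sec:theories} we add the short derivations of the Ryll-Nardzewski-type statements of \cite[Sec.~8]{PecPec}. The description of the ages of homomorphism-homogeneous structures in \cite[Sec.~4]{PecPec} is a separate result, which we neither use nor reprove.

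\section{Preliminaries}

Our terminology mostly follows \cite{PecPec} and \cite{Hod97}. Structures $\bA,\bB,\dots$ are relational and have carriers $A,B,\dots$. Signatures may have any cardinality, substructures are induced, and finite sets count as countable. We write $ge$ for $g\circ e$. A map \emph{fixes} a set if it fixes each of its elements. Two structures are \emph{homomorphism-equivalent} if each has a homomorphism to the other.

For $\bar a\in A^n$, the \emph{type} $\pTp_\bA(\bar a)$ is the set of positive existential formulae that $\bar a$ satisfies in $\bA$. For $n=0$ this is the positive existential theory of $\bA$. Homomorphisms preserve these formulae. A structure is \emph{weakly oligomorphic} if, in each arity, sets of positive existential formulae define only finitely many relations on it. In that case its $n$-tuples have only finitely many types.

A structure is \emph{oligomorphic} if its automorphism group is. A countably infinite structure is \emph{$\omega$-categorical} if it is, up to isomorphism, the only countable model of its theory. The one result that we quote is the theorem of Engeler, Ryll-Nardzewski, and Svenonius \cite[(2.10)]{Cam90}: \emph{a countably infinite structure over a countable signature is $\omega$-categorical if and only if it is oligomorphic.} It serves only to translate between these two notions. The ``if'' part holds over every signature, because an oligomorphic structure has only countably many distinct basic relations, and its theory records which symbols denote the same one.

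A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms. It is \emph{homomorphism-homogeneous} if all homomorphisms between its finite substructures extend to endomorphisms. It is a \emph{core} if all its endomorphisms are embeddings. As in \cite{BKOPP19}, it is a \emph{model-complete core} if each endomorphism agrees on each finite set with some automorphism; such a structure is clearly a core. A \emph{core of $\bA$} is a substructure of $\bA$ that is a core and is homomorphism-equivalent to $\bA$.

\section{Homomorphisms into weakly oligomorphic structures}\label{sec:hom}

The following is the usual argument for extending maps into saturated structures (cf.\ \cite[Sec.~2.1]{BodHilMar12}).

\begin{lemma}\label{lem:types}
Let $\bA$ be countable and let $\bB$ be weakly oligomorphic, over the same signature. Let $\bar a\in A^n$ and $\bar b\in B^n$, where $n\ge0$. If $\pTp_\bA(\bar a)\subseteq\pTp_\bB(\bar b)$, then some homomorphism $\bA\to\bB$ maps $\bar a$ to $\bar b$.
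\end{lemma}
\begin{proof}
Let $c\in A$. The set $\pTp_\bA(\bar a,c)$ is closed under conjunction, and its members define finitely many relations in $\bB$. So one member $\varphi(\bar x,y)$ implies all the others in $\bB$. As $\exists y\,\varphi$ belongs to $\pTp_\bA(\bar a)$, there is a $d\in B$ with $\bB\models\varphi(\bar b,d)$. Hence $\pTp_\bA(\bar a,c)\subseteq\pTp_\bB(\bar b,d)$. Repeat this step along an enumeration of $A$. The resulting assignment preserves all atomic formulae, including equalities, so it is a homomorphism.
\end{proof}

\section{Recoverable sets and skeletons}\label{sec:skeletons}

In this section $\bA$ is a countable structure.

\begin{definition}
A finite set $S\subseteq A$ is \emph{recoverable} (in $\bA$) if for every $e\in\End(\bA)$ there is a $g\in\End(\bA)$ such that $ge$ fixes $S$.
\end{definition}

Subsets of a recoverable set $S$ are recoverable. So is $f(S)$ for every $f\in\End(\bA)$: given $e$, choose $g$ such that $gef$ fixes $S$; then $(fg)e$ fixes $f(S)$.

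\begin{lemma}\label{lem:max}
If $\bA$ is weakly oligomorphic, then
\begin{equation}\label{eq:R}
\text{for every finite $X\subseteq A$ there is an $f\in\End(\bA)$ with $f(X)$ recoverable.}\tag{R}
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar a$ enumerate $X$. There are finitely many types in this arity, so we can choose $f\in\End(\bA)$ with $\pTp_\bA(f(\bar a))$ maximal under inclusion. For every $e\in\End(\bA)$, the type of $ef(\bar a)$ contains that of $f(\bar a)$, and hence equals it. By Lemma~\ref{lem:types}, some endomorphism maps $ef(\bar a)$ back to $f(\bar a)$.
\end{proof}

\begin{definition}
A substructure $\bF\le\bA$ is a \emph{skeleton} of $\bA$ if
\begin{enumerate}
\item[(S1)] every finite subset of $F$ is recoverable in $\bA$, and
\item[(S2)] for every finite $S\subseteq F$ and every $a\in A$, some endomorphism of $\bA$ fixes $S$ and maps $a$ into $F$.
\end{enumerate}
\end{definition}

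\begin{proposition}\label{prop:exist}
If $\bA$ satisfies \eqref{eq:R}, then $\bA$ has a skeleton.
\end{proposition}
\begin{proof}
Write $A=\{a_0,a_1,\dots\}$, allowing repetitions, and put $F_0:=\emptyset$. Given a recoverable set $F_n$, let $X:=F_n\cup\{a_0,\dots,a_n\}$. Choose $f\in\End(\bA)$ such that $f(X)$ is recoverable, and then $g\in\End(\bA)$ such that $r_n:=gf$ fixes $F_n$. The set $F_{n+1}:=r_n(X)$ contains $F_n$. It is recoverable, being the image of $f(X)$ under $g$.

The union $F:=\bigcup_n F_n$ satisfies (S1). Each instance of (S2) is witnessed by $r_n$ for all large $n$.
\end{proof}

Call a map \emph{extendable} if it is the restriction of an endomorphism of $\bA$ to a finite set. In particular, the empty map is extendable.

\begin{proposition}\label{prop:extend}
Let $\bF$ and $\bG$ be skeletons of $\bA$, and let $p$ be an extendable map with values in $F$.
\begin{enumerate}[(a)]
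\item The map $p$ extends to a homomorphism $\bA\to\bF$.
\item If $\dom(p)\subseteq G$, then $p$ extends to an isomorphism $\bG\to\bF$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $e\in\End(\bA)$ extend $p$, and let $a\in A$. By (S2), some $r\in\End(\bA)$ fixes the range of $p$ and maps $e(a)$ into $F$. The restriction of $re$ to $\dom(p)\cup\{a\}$ extends $p$, and it is again an extendable map with values in $F$. Repeat this step along an enumeration of $A$. The union agrees on each finite set with an endomorphism of $\bA$, so it is a homomorphism.

(b) By (S1), an extendable map whose domain lies in a skeleton is injective and has an extendable inverse. The step in (a) adds any given element of $G$ to the domain of $p$. Applied to $p^{-1}$ and $\bG$, it adds any given element of $F$ to the range of $p$. Alternating these steps gives a bijection $G\to F$. As in (a), this bijection and its inverse are homomorphisms.
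\end{proof}

\section{Cores of weakly oligomorphic structures}\label{sec:cores}

The main theorem now follows. We state it with the additional conclusion that the substructure is a model-complete core.

\begin{theorem}[{\cite[Thm.~7.2]{PecPec}}; cf.\ \cite{Bod07,BKOPP19}]\label{thm:main}
Every countable weakly oligomorphic structure $\bA$ is homomorphism-equivalent to an oligomorphic substructure $\bF$ that is a model-complete core. In particular, $\bF$ is finite or $\omega$-categorical.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:max} and Proposition~\ref{prop:exist}, $\bA$ has a skeleton $\bF$. By Proposition~\ref{prop:extend}(a), $\bF$ is homomorphism-equivalent to $\bA$.

If $\bar a,\bar b\in F^n$ have the same type in $\bA$, then $\bar a\mapsto\bar b$ is extendable by Lemma~\ref{lem:types}. By Proposition~\ref{prop:extend}(b), it extends to an automorphism of $\bF$. There are finitely many types of $n$-tuples, so $\bF$ is oligomorphic.

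Finally, let $e\in\End(\bF)$ and let $S\subseteq F$ be finite. By Proposition~\ref{prop:extend}(a), some homomorphism $h:\bA\to\bF$ fixes $S$. On $S$, the map $e$ agrees with $eh\in\End(\bA)$, and hence, by Proposition~\ref{prop:extend}(b), with an automorphism of $\bF$.
\end{proof}

For uniqueness it suffices to recognize every other candidate as a skeleton.

\begin{proposition}\label{prop:unique}
Let $\bG$ be a model-complete core or a homomorphism-homogeneous core, and suppose that $\bG$ is homomorphism-equivalent to a countable structure $\bA$. Then $\bA$ has a skeleton, and every skeleton of $\bA$ is isomorphic to $\bG$.
\end{proposition}
\begin{proof}
Every finite $S\subseteq G$ is recoverable in $\bG$. Indeed, each $e\in\End(\bG)$ maps $S$ isomorphically onto $e(S)$, and under either hypothesis the inverse map extends to an endomorphism of $\bG$.

A composite $\bG\to\bA\to\bG$ is an embedding, hence so is its first factor. We may thus assume that $\bG\le\bA$. Fix a homomorphism $h:\bA\to\bG$. Given a finite $S\subseteq G$ and $e\in\End(\bA)$, the map $he$ restricts to an endomorphism of $\bG$. So $ghe$ fixes $S$ for some $g\in\End(\bG)$. Since $gh$ is an endomorphism of $\bA$ with values in $G$, this proves (S1), and the case $e=\mathrm{id}$ proves (S2). Thus $\bG$ is a skeleton, and Proposition~\ref{prop:extend}(b) finishes the proof.
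\end{proof}

We turn to the homomorphism-homogeneous form of the theorem. Let $\Age(\bA)$ be the class of finite structures that embed into $\bA$. Following \cite{PecPec}, let $\cC_\bA$ consist of its \emph{hom-irreducible} members, that is, of those $\bS\in\Age(\bA)$ for which every homomorphism $\bS\to\bA$ is an embedding.

\begin{theorem}[{\cite[Thm.~6.8, Cor.~6.9]{PecPec}}]\label{thm:hh}
Let $\bA$ be countable, weakly oligomorphic, and homomorphism-homogeneous. Up to isomorphism, exactly one core $\bF$ of $\bA$ is homomorphism-homogeneous. This core is oligomorphic and homogeneous, and its age is $\cC_\bA$. In other words, it is the \Fraisse{} limit of $\cC_\bA$.
\end{theorem}
\begin{proof}
Let $\bF$ be the skeleton from Theorem~\ref{thm:main}, which is an oligomorphic core of $\bA$. By the hypothesis on $\bA$, every homomorphism from a finite substructure of $\bF$ to $\bA$ is extendable. By (S1) it is an embedding, so $\Age(\bF)\subseteq\cC_\bA$. If its values lie in $F$, then it extends to an automorphism of $\bF$ by Proposition~\ref{prop:extend}(b). So $\bF$ is homogeneous and homomorphism-homogeneous. A homomorphism $\bA\to\bF$ embeds each hom-irreducible substructure of $\bA$ into $\bF$, so $\cC_\bA\subseteq\Age(\bF)$. Uniqueness follows from Proposition~\ref{prop:unique}.
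\end{proof}

\begin{example}\label{ex:rationals}
Let $\bA$ be the non-negative rationals with their strict order. A finite set is recoverable if and only if it omits $0$, and the positive rationals form a skeleton. The image of every endomorphism has a least element, so it is not a skeleton. In particular, the maps $r_n$ of Proposition~\ref{prop:exist} cannot converge to a retraction onto $F$. This is why (S2) is required for finite sets only.
\end{example}

\section{Consequences for positive existential theories}\label{sec:theories}

The first statement of this section depends only on Lemma~\ref{lem:types}. Let $\CSP(\bA)$ be the class of finite structures that have a homomorphism to $\bA$.

\begin{theorem}[{\cite[Thm.~8.2]{PecPec}}]\label{thm:equiv}
For countable weakly oligomorphic structures $\bA$ and $\bB$ over the same signature, these conditions are equivalent:
\begin{enumerate}
\item they are homomorphism-equivalent;
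\item their positive existential theories coincide;
\item every finite substructure of either one has a homomorphism to the other;
\item $\CSP(\bA)=\CSP(\bB)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(4)\Rightarrow(3)$ are immediate. A positive existential sentence that holds in a structure holds in a finite substructure, which gives $(3)\Rightarrow(2)$. Lemma~\ref{lem:types} with $n=0$ gives $(2)\Rightarrow(1)$.
\end{proof}

The theory $\Th(\bA)$ records which formulae are equivalent in $\bA$. So if $\bA$ is weakly oligomorphic, then so are all models of $\Th(\bA)$ (cf.\ \cite[Thm.~3.5]{MasPec11}). By Theorem~\ref{thm:equiv}, the countable ones are homomorphism-equivalent, which is \cite[Cor.~8.6]{PecPec}.

\begin{theorem}[{cf.\ \cite[Thm.~8.1]{PecPec}}]
The following classes have the same positive existential theories:
\begin{enumerate}
\item the countable weakly oligomorphic structures;
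\item the countable oligomorphic structures;
\item the countably infinite oligomorphic structures.
\end{enumerate}
All structures in the last class are $\omega$-categorical. Over a countable signature, it is the class of all $\omega$-categorical structures.
\end{theorem}
\begin{proof}
Each class contains the next one, since definable relations are unions of orbits. Given $\bA$ in the first class, take $\bF$ from Theorem~\ref{thm:main}, and pull its relations back along the projection $F\times\mathbb N\to F$. The resulting structure is homomorphism-equivalent to $\bA$, so it has the same positive existential theory. It lies in the third class, because $\Aut(\bF)\times\Sym(\mathbb N)$ acts on it by automorphisms. The last two assertions are the theorem of Engeler, Ryll-Nardzewski, and Svenonius.
\end{proof}

\begin{remark}
The countability of the signature in the last assertion is not stated in \cite{PecPec}, but it is necessary. It is well known that $\mathbb N$, equipped with all finitary relations, is $\omega$-categorical: continuum many eventually different functions take distinct values at any new element of an elementary extension. However, every structure with the same positive existential theory has infinitely many disjoint non-empty unary relations, so it is not weakly oligomorphic.
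\end{remark}

\section*{Concluding remarks}

Several ingredients of the proof come from earlier work. Tuples of maximal type are used in \cite{BodHilMar12} and in \cite[Lemma~6.2]{PecPec}. Undoing an endomorphism on a finite set is what the minimal left ideals of \cite{BKOPP19} provide, and it drives a back-and-forth argument in \cite[Sec.~3.1]{MotPin21}. Correcting a map so that it fixes the previous stage occurs in \cite[Lemma~6.4]{PecPec}. Condition (S2) is a form of positive existential closedness, and closed models are classically built as unions of chains.

What we have not found in the literature is Proposition~\ref{prop:exist}, which secures (S1) and (S2) together, by a chain of finite subsets of $\bA$. The closest construction is that of \cite[Prop.~6.3]{PecPec}. There, new points are added to the \emph{domain} of one growing homomorphism, and the result is an endomorphic image. By Example~\ref{ex:rationals}, such an image cannot in general be a model-complete core. Here, the points $a_0,\dots,a_n$ are added to the current \emph{image}, afresh at every stage. This gives (S2) at no cost, and (S2) takes over the work of amalgamation, of \Fraisse's theorem, and of compactness.

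Finally, once \eqref{eq:R} is known, the proof of Theorem~\ref{thm:main} uses weak oligomorphy only to count orbits. Hence every countable structure that satisfies \eqref{eq:R} is homomorphism-equivalent to a model-complete core. The converse holds, too: such a structure has a skeleton by Proposition~\ref{prop:unique}, and a homomorphism into this skeleton maps every finite set onto a recoverable one. So the construction applies to exactly those countable structures that have a model-complete core.

\begin{thebibliography}{10}

\bibitem{BKOPP19}
L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~V. Pham, and M.~Pinsker,
\emph{Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures},
J. Math. Log. \textbf{19} (2019), 1950010. arXiv:1612.07551.

\bibitem{Bod07}
M.~Bodirsky,
\emph{Cores of countably categorical structures},
Log. Methods Comput. Sci. \textbf{3} (1:2) (2007), 1--16.

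\bibitem{BodHilMar12}
M.~Bodirsky, M.~Hils, and B.~Martin,
\emph{On the scope of the universal-algebraic approach to constraint satisfaction},
Log. Methods Comput. Sci. \textbf{8} (3:13) (2012), 1--30.

\bibitem{Cam90}
P.~J. Cameron,
\emph{Oligomorphic permutation groups},
London Math. Soc. Lecture Note Ser. 152, Cambridge University Press, 1990.

\bibitem{CamNes06}
P.~J. Cameron and J.~Ne\v{s}et\v{r}il,
\emph{Homomorphism-homogeneous relational structures},
Combin. Probab. Comput. \textbf{15} (2006), 91--103.

\bibitem{Hod97}
W.~Hodges,
\emph{A shorter model theory},
Cambridge University Press, 1997.

\bibitem{MasPec11}
D.~Ma\v{s}ulovi\'c and M.~Pech,
\emph{Oligomorphic transformation monoids and homomorphism-homogeneous structures},
Fund. Math. \textbf{212} (2011), 17--34.

\bibitem{MotPin21}
A.~Mottet and M.~Pinsker,
\emph{Cores over Ramsey structures},
J. Symb. Log. \textbf{86} (2021), 352--361. arXiv:2004.05936.

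\bibitem{PecPec}
C.~Pech and M.~Pech,
\emph{Towards a Ryll-Nardzewski-type theorem for weakly oligomorphic structures},
Math. Log. Q. \textbf{62} (2016), 25--34. Statement numbers refer to the 2013 preprint, arXiv:1303.7429.

\bibitem{Sar73}
D.~Saracino,
\emph{Model companions for $\aleph_0$-categorical theories},
Proc. Amer. Math. Soc. \textbf{39} (1973), 591--598.

\end{thebibliography}

\end{document}
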